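\documentclass[showpacs,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{{\cal E}}

\begin{document}
\title{Elliptic Flow at Arbitrary Opacity from an Exact Solution of the Boltzmann Transport Equation with Non-extensive Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Elliptic flow measures how strongly the matter formed in a heavy-ion collision interacts. It has been fitted with the Boltzmann Transport Equation (BTE) by letting a homogeneous Tsallis distribution relax to a prescribed blast wave. Here we remove both the homogeneity and the blast wave. For a localized fireball of massless particles, which expands longitudinally and transversely and conserves energy and momentum, we solve the BTE in the relaxation time approximation to first order in the deformation and to all orders in the opacity $\hat\gamma$. Each mode of the deformation obeys two integral equations in a single variable, whose iteration converges at every opacity. The flow coefficients $v_n(p_T)$ follow by quadrature, with no freeze-out prescription. We prove that an initial non-extensive parameter $q$ leads to a final Tsallis tail with $q_*=\max(q,7/6)$, and that $v_n(p_T)$ saturates at high $p_T$. The saturation value is obtained for any opacity. For a dilute system it has the closed form $v_2/\varepsilon_2\simeq0.134\,\hat\gamma\,(2-q_*)/q_*$, where $\varepsilon_2$ is the initial eccentricity.
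\end{abstract}
\pacs{25.75.-q, 12.38.Mh, 25.75.Ld, 05.20.Dd}
\maketitle

\section{Introduction}
\label{intro}
A few microseconds after its birth, the Universe was filled with deconfined quarks and gluons. Collisions of heavy nuclei at RHIC and the LHC recreate this quark-gluon plasma in small droplets, whose properties must be inferred from the particles they emit.

Elliptic flow is one of the most informative observables for this purpose. A non-central collision produces an elongated droplet in which the momenta are initially isotropic in azimuth. Only rescattering can transfer the anisotropy of the shape to the momenta. The efficiency of the transfer is set by the opacity, which compares the size of the system with the mean free path. The outcome is described by the coefficients $v_n$ in
\be
\frac{dN}{dy\,d^2p_T}=\frac{1}{2\pi}\frac{dN}{p_T\,dp_T\,dy}\Big(1+2\sum_{n\ge1}v_n(p_T)\cos n\phi\Big),
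\ee
where $y$, $p_T$ and $\phi$ are the rapidity, transverse momentum and azimuth of a particle. The coefficient $v_2$ is the elliptic flow.

Tripathy, Tiwari, Younus and Sahoo~\cite{Tripathy} combined the Boltzmann transport equation (BTE) in the relaxation time approximation (RTA) with non-extensive statistics. For a homogeneous system with relaxation time $\tau_R$ and freeze-out time $t_f$, they obtained
\be
\label{old}
f_{fin}=e^{-t_f/\tau_R}f_{in}+\big(1-e^{-t_f/\tau_R}\big)f_{eq},
\ee
with a Tsallis distribution for $f_{in}$ and a Boltzmann-Gibbs blast wave for $f_{eq}$. This form fits the $v_2$ of identified hadrons up to $p_T=5$ GeV/c. Akhil and Tiwari~\cite{Akhil} reached 10 GeV/c with a Tsallis blast wave, and pointed to surface emission as the obstacle beyond it. In both works the anisotropy is a fitted property of $f_{eq}$ and is not produced by the BTE. Moreover, the unscattered term of Eq.~\ref{old} is isotropic, so $v_2$ tends to zero wherever that term dominates. The measured $v_2$ stays positive up to 60--80 GeV/c~\cite{CMS}.

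To generate the flow one needs the inhomogeneous BTE. Analytic treatments of it expand in the number of collisions~\cite{Heiselberg,Borghini,Romatschke,Ambrus,Soloveva}. At first order, Romatschke~\cite{Romatschke} found a nearly constant $v_2$ at high $p_T$ and suggested that the full solution saturates. At general opacity the flow has been computed by solving the BTE numerically in phase space~\cite{Kurkela,Ambrus,Taghavi,Soloveva}, and linear perturbations of Bjorken flow by truncating a moment hierarchy~\cite{Kamata}. The closest analytic result is the exact solution of Denicol, Heinz, Martinez, Noronha and Strickland~\cite{Denicol} for Gubser flow~\cite{Gubser}. It holds at any opacity, but it is azimuthally symmetric and has $v_n=0$. Anisotropic perturbations of Gubser flow have been studied in hydrodynamics~\cite{GubserYarom,Hatta,Ren,Barata}.

In this article we carry the spherical harmonic decomposition of Gubser and Yarom~\cite{GubserYarom} over to the kinetic solution of Ref.~\cite{Denicol}, and show that it closes without truncation. The result is exact in the same sense as that solution: the BTE reduces to integral equations in one variable with explicit kernels. To our knowledge it is the first such solution that yields the anisotropic flow of a fireball.

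Section~\ref{tsallis} specifies the initial state. Section~\ref{rta} solves the BTE and derives $v_n(p_T)$. Section~\ref{results} treats the high-$p_T$, dilute and opaque limits and the relation to Eq.~\ref{old}. A summary follows.

\section{Non-extensive Tsallis initial state}
\label{tsallis}
Spectra in $p+p$ collisions are well described by the thermodynamically consistent Tsallis distribution~\cite{Cleymans}. For massless particles its invariant yield is a function of $z=p_T/T_{ts}$,
\be
\label{fq}
f_q(z)=C_q\,z\,[1+(q-1)z]^{-\frac{q}{q-1}},\qquad
n_q(z)\equiv-\frac{d\ln f_q}{d\ln z}=\frac{z-1}{1+(q-1)z}.
\ee
Here $C_q$ is a normalization and $T_{ts}$ the Tsallis temperature. The yield falls as $p_T^{-1/(q-1)}$. We take $1<q<4/3$, so that the energy is finite.

Let $\tau$ be the longitudinal proper time, $\eta$ the space-time rapidity and $(r,\varphi)$ polar coordinates in the transverse plane. As in Refs.~\cite{Kurkela,Ambrus}, the particles are produced at $\tau\to0$ with $y=\eta$ and with a local momentum scale. For degeneracy $g$, the distribution function starts as
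\be
\label{init}
\frac{g\,f}{(2\pi)^3}=\frac{\delta(y-\eta)}{\tau p_T}\,f_q\Big(\frac{p_T}{T_{ts}}\Big),\qquad
T_{ts}=\frac{2T_0}{1+r^2}\,\big[1+Y(r,\varphi)\big]^{1/3}.
\ee
The function $Y$ is the deformation, and we work to first order in it throughout. The initial energy density $\epsilon$ obeys
\be
\label{profile}
\tau\epsilon=\frac{8e_0}{(1+r^2)^3}\,(1+Y),\qquad e_0=2\pi T_0^3\int_0^\infty dz\,z^2f_q(z).
\ee
Our unit of length is the root mean square radius of the round profile, whose transverse energy per unit rapidity is $4\pi e_0$.

The substitution $r=\tan(\theta/2)$ maps the initial transverse plane to a sphere. Any deformation that is smooth on this sphere is a sum of spherical harmonics. By linearity it suffices to treat a single harmonic $Y$ of degree $l\ge1$, since $l=0$ only rescales $T_0$. The lowest mode of azimuthal order $n$ is
\be
\label{mode}
Y=\delta_n\sin^n\theta\,\cos n\varphi .
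\ee
For $n=2$ the eccentricity is
\be
\label{ecc}
\varepsilon_2=-\frac{\int d^2r\,r^2\epsilon\cos2\varphi}{\int d^2r\,r^2\epsilon}
=-\frac{\delta_2}{2}\,\frac{\int_0^\infty du\,4u^2(1+u)^{-5}}{\int_0^\infty du\,u\,(1+u)^{-3}}=-\frac{\delta_2}{3}.
\ee

\section{Elliptic flow from the inhomogeneous Boltzmann transport equation (BTE) in relaxation time approximation (RTA)}
\label{rta}
The covariant BTE in the RTA is~\cite{AW}
\be
\label{bte}
p\cdot\partial f=-\frac{p\cdot u}{\tau_R}\,(f-f_{eq}),\qquad f_{eq}=e^{-p\cdot u/T},\qquad \frac1{\tau_R}=\gamma\,\epsilon^{1/4}.
\ee
The velocity $u$ and the temperature $T$ are fixed by the energy-momentum tensor of $f$ itself, through the Landau condition $T^{ab}u_b=\epsilon u^a$ with $\epsilon=3gT^4/\pi^2$. This enforces the conservation of energy and momentum. The constant $\gamma$ corresponds to a constant specific shear viscosity. The opacity of Refs.~\cite{Kurkela,Ambrus}, normalized as in the latter, is $\hat\gamma=\gamma(4e_0)^{1/4}$. We write $\kappa=\gamma e_0^{1/4}=\hat\gamma/\sqrt2$.

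Following Ref.~\cite{GubserYarom}, we pass to a frame in which the round fireball is homogeneous. Put
\be
\label{map}
\tau=\Omega\sin\sigma,\qquad r=\Omega\sin\theta,\qquad \Omega=\frac1{\cos\sigma+\cos\theta}.
\ee
The metric becomes
\be
\Omega^2\big(d\sigma^2-d\theta^2-\sin^2\theta\,d\varphi^2-\sin^2\sigma\,d\eta^2\big).
\ee
The collision takes place at $\sigma=0$, and its future is the region $\sigma+\theta<\pi$. Along a trajectory, Eq.~\ref{bte} reads $df=-(f-f_{eq})\,u\cdot dx/\tau_R$. Null geodesics, $u\cdot dx/\tau_R$ and $p\cdot u/T$ are unchanged if we drop the factor $\Omega^2$ and multiply all local energies by $\Omega$. We therefore solve the problem on the whole unit sphere for $0<\sigma<\pi$. The added region $\sigma+\theta>\pi$ cannot send signals into the physical one.

We abbreviate $s=\sin\sigma$ and $c=\cos\sigma$. A dot denotes $d/d\sigma$. A prime always denotes evaluation at an earlier time $\sigma'$ on the same trajectory. A particle at the point $\bm X$ of the sphere has rescaled energy $E$, longitudinal velocity $\mu$ and transverse velocity $\bm v=v\bm e$. Here $v=\sqrt{1-\mu^2}$, and the unit tangent $\bm e$ makes an angle $\chi$ with the direction of increasing $\theta$. The quantities $Ev$ and $E\mu s$ are conserved. With $\xi=s'/s$ this gives
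\be
\label{kin}
h\equiv\frac{E'}{E}=\sqrt{1-\mu^2+\frac{\mu^2}{\xi^2}}=\frac1{\sqrt{1-\mu'^2+\xi^2\mu'^2}},\qquad
v'=\frac vh,\qquad \mu'=\frac{\mu}{\xi h},\qquad d\mu=\xi h^3d\mu' .
\ee
The particle follows a great circle, $\bm X'=\bm X\cos\Theta-\bm e\sin\Theta$. The arc length is the time integral of $v$,
\be
\label{arc}
\Theta=\arccos\frac cb-\arccos\frac{c'}b,\qquad b^2=1+\frac{s^2\mu^2}{1-\mu^2},
\ee
where $b$ is constant along the trajectory.

We look for a solution with rescaled energy density $\Omega^4\epsilon=e_0\,\cE(\sigma)[1+\alpha(\sigma)Y]$ and with fluid velocity $\beta(\sigma)\nabla Y$ on the sphere. Define the collision rate $\Lambda=\kappa\cE^{1/4}$ and the temperature $\tilde T=T_*\cE^{1/4}$, where $3gT_*^4/\pi^2=e_0$. To first order in $Y$,
\be
\label{depth}
\frac{u\cdot dx}{\tau_R}=\Lambda(1+\omega_-)\,d\sigma,\qquad
f_{eq}=e^{-E/\tilde T}\Big(1+\frac{E}{\tilde T}\,\omega_+\Big),\qquad
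\omega_\pm=\frac{\alpha Y}{4}\pm\beta\,\bm v\cdot\nabla Y .
\ee
The probability of travelling from $\sigma'$ to $\sigma$ without a collision is $D\,(1-\Delta)$, where
\be
D(\sigma,\sigma')=\exp\Big(-\int_{\sigma'}^\sigma\Lambda\,d\sigma''\Big),\qquad
\Delta(\sigma,\sigma')=\int_{\sigma'}^\sigma\Lambda\,\omega_-\,d\sigma''.
\ee
At $\sigma=0$ one has $1/\Omega=2/(1+r^2)$, so the argument of $f_q$ in Eq.~\ref{init} is $(E/T_0)(1+Y)^{-1/3}$. Integrating along the trajectory, we obtain
\begin{align}
\frac{g\,f}{(2\pi)^3}={}&\frac{\delta(\mu)}{sE}\,D(\sigma,0)\,f_q\Big(\frac E{T_0}\Big)\Big[1+\frac13\,n_q\Big(\frac E{T_0}\Big)Y_0-\Delta(\sigma,0)\Big]\nonumber\\
&+\frac{g}{(2\pi)^3}\int_0^\sigma d\sigma'\,\Lambda'D(\sigma,\sigma')\,e^{-hE/\tilde T'}\Big[1+\omega_-'+\frac{hE}{\tilde T'}\,\omega_+'-\Delta(\sigma,\sigma')\Big],
\label{f}
\end{align}
where $Y_0$ is the value of $Y$ at the production point. We write $f=f_0+f_1$ for the terms of order zero and one in $Y$. It remains to show that $\cE$, $\alpha$ and $\beta$ can be chosen so that the Landau condition holds everywhere.

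That condition involves only $F=g(2\pi^2e_0)^{-1}\int dE\,E^3f=F_0+F_1$. Let $\langle\cdots\rangle=\int d\mu\,d\chi\,(\cdots)/4\pi$ be the average over directions. At order zero,
\be
\label{F0}
F_0(\sigma,\mu)=\frac{2\delta(\mu)}{s}D(\sigma,0)+\int_0^\sigma d\sigma'\,\Lambda'D(\sigma,\sigma')\,\frac{\cE'}{h^4},
\ee
and the condition $\langle F_0\rangle=\cE$ becomes
\be
\label{bg}
\cE=\frac{D(\sigma,0)}{s}+\int_0^\sigma d\sigma'\,\Lambda'D(\sigma,\sigma')\,H(\xi)\,\cE',\qquad
H(\xi)=\xi\int_0^1d\mu'\sqrt{1-\mu'^2+\xi^2\mu'^2}.
\ee
This is the equation of Ref.~\cite{Denicol} for our initial state.

At first order, the equation along a trajectory is
\be
\dot f_1+\Lambda f_1=\Lambda\Big[\frac E{\tilde T}\,\omega_+e^{-E/\tilde T}+\omega_-\big(e^{-E/\tilde T}-f_0\big)\Big].
\ee
The energy moment of its right side is $\Lambda[4\cE\omega_++(\cE-F_0)\omega_-]$. Since $\bm v'\cdot\nabla Y'=-v'\partial_\Theta Y'$, we find
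\be
\label{F1}
F_1=\frac{2\delta(\mu)}{s}D(\sigma,0)Y_0+\int_0^\sigma d\sigma'\,\frac{\Lambda'D(\sigma,\sigma')}{h^4}
\Big[\frac{5\cE'-F_0'}{4}\,\alpha'-(3\cE'+F_0')\,\beta'v'\partial_\Theta\Big]Y'.
\ee
The linearized Landau condition is
\be
\label{landau}
\langle F_1\rangle=\cE\alpha Y,\qquad \langle\bm vF_1\rangle=W\beta\,\nabla Y,\qquad W=\tfrac12\big\langle(3-\mu^2)F_0\big\rangle ,
\ee
where $W$ is the sum of the energy density and the transverse pressure. The longitudinal component holds because $F$ is even in $\mu$.

The angle $\chi$ enters Eq.~\ref{F1} only through the value of $Y$ on a circle of radius $\Theta$ about $\bm X$. Let $J(\Theta)=P_l(\cos\Theta)$, with $P_l$ the Legendre polynomial, and let $\lambda=l(l+1)$. Then
\be
\label{mean}
\int\frac{d\chi}{2\pi}\,Y'=J(\Theta)\,Y(\bm X),\qquad
\int\frac{d\chi}{2\pi}\,\bm e\,Y'=\frac{\partial_\Theta J(\Theta)}{\lambda}\,\nabla Y(\bm X).
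\ee
To see this, expand $Y$ in harmonics of degree $l$ with $\bm X$ as the pole. The first average selects azimuthal order $0$, whose profile is $J$. The second selects orders $\pm1$, whose profile is $\partial_\Theta J$. The constants follow from $Y'\simeq Y-\Theta\,\bm e\cdot\nabla Y$ and $J\simeq1-\lambda\Theta^2/4$ at small $\Theta$.

The factors $Y$ and $\nabla Y$ therefore cancel from Eq.~\ref{landau}. What is left is a closed pair of equations in $\sigma$ alone,
\be
\label{main}
\begin{pmatrix}\cE\alpha\\ \lambda W\beta\end{pmatrix}
=\frac{D(\sigma,0)}{s}\begin{pmatrix}J(\sigma)\\ \dot J(\sigma)\end{pmatrix}
+\int_0^\sigma d\sigma'\,\Lambda'D(\sigma,\sigma')\int_{-1}^1\frac{d\mu}{2h^4}
\Big[\frac{5\cE'-F_0'}{4}\,\alpha'-(3\cE'+F_0')\,\beta'v'\partial_\Theta\Big]
\begin{pmatrix}J(\Theta)\\ v\,\partial_\Theta J(\Theta)\end{pmatrix},
\ee
in which $\partial_\Theta$ acts only on $J$. This is our central result. No moment of $f$ has been dropped, and nothing has been expanded in $\kappa$.

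We next show that Eqs.~\ref{bg} and \ref{main} can be solved for every $\kappa>0$. Written for $s\cE$, Eq.~\ref{bg} is a Volterra equation with the integrable weight $s'^{-1/4}$, and it is locally Lipschitz for $s\cE>0$. Picard iteration gives a unique solution with $s\cE\to1$ at $\sigma=0$. The solution continues as long as it stays finite and away from zero. It satisfies $\cE\ge D(\sigma,0)/s$ and the energy conservation law $\dot\cE=-\cot\sigma\,\langle(1+\mu^2)F_0\rangle$. Since $F_0\ge0$, the product $s\cE$ does not increase before $\pi/2$, and $s^2\cE$ does not increase after it. Hence
\be
\label{bounds}
\cE\le\frac1s\quad\Big(\sigma\le\frac\pi2\Big),\qquad
\frac{e^{-S}}{s}\le\cE\le\frac1{s^2},\qquad
S\equiv\int_0^\pi\Lambda\,d\sigma\le\kappa\int_0^\pi\frac{d\sigma}{\sqrt s}<6\kappa ,
\ee
and the background exists on all of $(0,\pi)$.

For Eq.~\ref{main} we use the norm $\max(|\alpha|,l|\beta|)$. The function $J$ is a trigonometric polynomial of degree $l$ bounded by $1$, so Bernstein's inequality gives $|\partial_\Theta^kJ|\le l^k$. We also have $W\ge\cE$ and $\lambda\ge l^2$, and Eq.~\ref{F0} implies $D(\sigma,\sigma')F_0'/h^4\le F_0$. When Eq.~\ref{main} is solved for $(\alpha,l\beta)$, its inhomogeneous term is therefore at most $1$. Its kernel is at most $M\Lambda'$, with
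\be
M=\frac54+\frac{17}4\,\sup_{\sigma'\le\sigma}\frac{H(\xi)\,\cE'}{\cE}.
\ee
To show that $M$ is finite, put $\rho(\sigma)=\sigma^{-1}(\pi-\sigma)^{-2}$, and let $C$ denote numerical constants. Eq.~\ref{bg} gives $\xi^2/2\le H\le\max(\xi,\xi^2)$, and Eq.~\ref{bounds} gives $\cE\le C\rho$. For $\sigma'\le\sigma$ we have $\xi\rho'/\rho\le C(\pi-\sigma)/(\pi-\sigma')\le C$ and $\xi^2\rho'/\rho\le C\sigma'/\sigma\le C$. Thus
\be
\label{HE}
H(\xi)\,\cE'\le C\rho(\sigma).
\ee
For a lower bound at $\sigma>\pi/2$, keep only $\sigma'<\pi/2$ in Eq.~\ref{bg} and use $H\ge\xi^2/2$. Together with Eq.~\ref{bounds}, this gives $\cE\ge\min(1,\kappa)\,e^{-9S/4}\rho/C$ for all $\sigma$. So $M$ is finite and independent of $l$, and $MS$ stays bounded as $\kappa\to0$.

By time ordering, the $k$-th term in the iteration of Eq.~\ref{main} is at most $(MS)^k/k!$. The iteration converges to the unique bounded solution, and
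\be
\label{conv}
|\alpha|\le e^{MS},\qquad l|\beta|\le e^{MS},\qquad \alpha(0)=1,\qquad\beta(0)=0 .
\ee
These bounds are uniform in $l$, so the sum over modes converges for any smooth deformation.

We can now compute the observed spectrum. Massless particles reach the detector at null infinity, which is the surface $\theta=\pi-\sigma$. We count them there, as is done for energy in conformal collider physics~\cite{Hofman}. The transverse position is $\Omega\bm X_\perp$, where $\bm X_\perp=\sin\theta\,(\cos\varphi,\sin\varphi)$. The affine parameters of the two metrics differ by a factor $\Omega^2$, so
\be
\bm p_T=\frac{E}{\Omega^2}\frac{d(\Omega\bm X_\perp)}{d\sigma}
=E\Big[\frac{\dot{\bm X}_\perp}{\Omega}+(s+v\sin\theta\cos\chi)\,\bm X_\perp\Big].
\ee
At null infinity $1/\Omega=0$ and $\sin\theta=s$. It follows that
\be
\phi=\varphi,\qquad y=\eta,\qquad p_T=\zeta E,\qquad \zeta=s^2(1+v\cos\chi).
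\ee
The surface has area element $s^2d\varphi\,d\eta$, and particles approach it with relative speed $1+v\cos\chi$. The number crossing it per $d\sigma\,d\varphi\,d\eta$ is thus $g(2\pi)^{-3}\zeta fE^2dE\,d\mu\,d\chi$, and
\be
\label{spec}
\frac{dN}{dy\,d^2p_T}=\frac{g\,p_T}{2\pi^2}\int_0^\pi d\sigma\,\big\langle\zeta^{-2}f\big\rangle,\qquad
\frac{dE_T}{dy\,d\phi}=e_0\int_0^\pi d\sigma\,\big\langle\zeta^2F\big\rangle .
\ee
Both integrands are evaluated at $\theta=\pi-\sigma$ and $\varphi=\phi$, and $f$ at $E=p_T/\zeta$. For any $Y\propto\cos n\varphi$, the part of $f_1$ proportional to $\sin n\phi$ is odd in $\chi$ and drops out. We arrive at
\be
\label{vn}
v_n(p_T)=\frac PQ,\qquad
P=\frac12\int_0^\pi d\sigma\,\big\langle\zeta^{-2}f_1\big\rangle_{\phi=0},\qquad
Q=\int_0^\pi d\sigma\,\big\langle\zeta^{-2}f_0\big\rangle ,
\ee
with $f_0$ and $f_1$ given by Eqs.~\ref{f}, \ref{bg} and \ref{main}. The only inputs are the initial state and $\gamma$. The temperature, radial flow, flow anisotropy and number of collisions, which are parameters in Eq.~\ref{old}, are determined by the BTE.

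\section{Results and Discussions}
\label{results}
We begin with high $p_T$ at fixed, arbitrary opacity. Let $\zeta_0=s^2(1+\cos\chi)$. By Eqs.~\ref{f} and \ref{spec}, the unscattered particles contribute
\be
\label{unsc}
\int\frac{d\sigma\,d\chi}{s\,\zeta_0}\,D(\sigma,0)\,f_q(z)\Big[1+\frac{n_q(z)}3Y_0-\Delta(\sigma,0)\Big],\qquad z=\frac{p_T}{\zeta_0T_0},
\ee
to the yield. Both $z^{1/(q-1)}f_q$ and $n_q$ are bounded and converge as $z\to\infty$, and $\Delta$ is bounded by Eq.~\ref{conv}. By dominated convergence, Eq.~\ref{unsc} is asymptotic to
\be
\label{tail1}
C_q\,(q-1)^{-\frac q{q-1}}\Big(\frac{T_0}{p_T}\Big)^{\frac1{q-1}}\,{\cal I}_{1/(q-1)}(\phi),
\ee
where we have defined, on the trajectories with $\mu=0$,
\be
{\cal I}_\nu(\phi)=\int_0^\pi d\sigma\int_0^{2\pi}d\chi\;s^{2\nu-3}(1+\cos\chi)^{\nu-1}D(\sigma,0)\Big[1+\frac\nu3Y_0-\Delta(\sigma,0)\Big].
\ee

For the scattered particles we change variables from $\mu$ to $\mu'$ and put $Z=h/\zeta$. Their yield is
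\be
\label{sc}
\frac{g\,p_T}{(2\pi)^3}\int d\sigma\,d\chi\,d\mu'\int_0^\sigma d\sigma'\,\Lambda'D(\sigma,\sigma')\,\xi\zeta\,Z^3e^{-p_TZ/\tilde T'}
\Big[1+\omega_-'+\frac{p_TZ}{\tilde T'}\,\omega_+'-\Delta(\sigma,\sigma')\Big].
\ee
Eq.~\ref{kin} gives $\xi\zeta\le2s'$ and $1/Z\le2s\max(s,s')\le2$. In the estimates below, the bracket is absorbed by halving the exponent.

If $\sigma'>\pi/2$, then $s\le s'$, and Eq.~\ref{bounds} gives $\tilde T'\le T_*s'^{-1/2}\le T_*(2Z)^{1/4}$. The exponent is then at least a constant times $p_TZ^{3/4}$. Since $Z\ge1/2$, this region is exponentially small in $p_T$.

If $\sigma'\le\pi/2$, put $\sigma'=(w/p_T)^4$. Eq.~\ref{bounds} gives $\Lambda's'd\sigma'\le4\kappa w^6dw/p_T^7$ and $p_TZ/\tilde T'\ge2awZ$, where $2a=(2/\pi)^{1/4}/T_*$. After multiplication by $p_T^6$, the integrand is bounded by a multiple of $w^6Z^3e^{-awZ}$, and hence by a multiple of $w^3e^{-aw/4}$. We may therefore take $p_T\to\infty$ at fixed $\sigma$, $\chi$, $\mu'$ and $w$. In this limit
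\be
\mu\to0,\qquad\Theta\to\sigma,\qquad s'\cE'\to1,\qquad\omega_\pm'\to\frac{Y_0}4,\qquad \frac1Z\to\zeta_0\sqrt{1-\mu'^2},
\ee
and the $w$ integral is
\be
4\kappa\frac{\zeta_0}{s}Z^3\int_0^\infty dw\,w^6e^{-wZ/T_*}\Big[1+\Big(1+\frac{wZ}{T_*}\Big)\frac{Y_0}4-\Delta\Big]
=2880\,\kappa T_*^7\,\frac{\zeta_0^5}{s}\,(1-\mu'^2)^2\,[1+2Y_0-\Delta].
\ee
The $\mu'$ integral gives a factor $16/15$, so Eq.~\ref{sc} is asymptotic to
\be
\label{tail2}
\frac{3072\,g\,\kappa\,T_*^7}{(2\pi)^3\,p_T^6}\;{\cal I}_6(\phi).
\ee

The same function ${\cal I}_\nu$ governs Eqs.~\ref{tail1} and \ref{tail2}. The total yield is therefore proportional to $p_T^{-\nu}{\cal I}_\nu(\phi)$ at large $p_T$, with
\be
\label{qstar}
\nu=\frac1{q_*-1},\qquad q_*=\max\Big(q,\frac76\Big).
\ee
At every opacity the flow coefficients saturate at
\be
\label{plateau}
v_n(\infty)=\frac{\int d\sigma\,d\chi\;s^{2\nu-3}(1+\cos\chi)^{\nu-1}D(\sigma,0)\,\big[\frac\nu3Y_0-\Delta(\sigma,0)\big]_{\phi=0}}
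{2\int d\sigma\,d\chi\;s^{2\nu-3}(1+\cos\chi)^{\nu-1}D(\sigma,0)} .
\ee
Within linear response, this proves for our fireball the saturation anticipated in Ref.~\cite{Romatschke}. For a given deformation the plateau depends only on $\hat\gamma$ and $q_*$. It is due to anisotropic escape~\cite{He}, which Eq.~\ref{old} does not contain.

For $q<7/6$ the tail is made of particles that scattered at very early times, and it does not remember $q$. A superposition of temperatures is a familiar source of power laws~\cite{McLerran,Wilk}; here the BTE fixes the superposition. This tail relies on using the RTA down to $\tau\to0$, and it would be cut off exponentially if collisions began at a finite time.

The dipole provides a check of Eq.~\ref{plateau} at all opacities. Under a transverse translation along the first axis, Eq.~\ref{map} gives $\partial_1\sigma=-sX_1$. The round solution has $\epsilon=e_0\cE s^4/\tau^4$ and $u\cdot dx=(\tau/s)\,d\sigma$. Translating it produces the mode $n=l=1$, with
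\be
\label{dipole}
\alpha=\frac13\Big(4c+s\,\frac{\dot\cE}{\cE}\Big),\qquad\beta=-\frac s3 .
\ee
Then $\Lambda\omega_-=\frac13\,d(\Lambda sY)/d\sigma$, so $\Delta(\sigma,0)=\delta_1\Lambda s^2/3$ at $\phi=0$. By Eqs.~\ref{path} and \ref{moments} below, the $\chi$ average of $\nu Y_0$ is $\delta_1(2\nu-1)sc$. The numerator of Eq.~\ref{plateau} is thus proportional to $\int_0^\pi d\,[s^{2\nu-1}D(\sigma,0)]=0$. A translation generates no flow, as required.

We now evaluate the elliptic plateau of a dilute system. Eqs.~\ref{bg} and \ref{main}, with the bounds of Eqs.~\ref{HE} and \ref{conv}, give for $l=2$
\be
s\cE=1,\qquad\alpha=P_2(c),\qquad\beta=-\frac{sc}3,
\ee
each with an error $O(\kappa/(\pi-\sigma))$. The errors are integrable against $s^{2\nu-3}$, so they affect Eq.~\ref{plateau} only at order $\kappa^2$. For the mode of Eq.~\ref{mode}, $Y=\delta_n\,{\rm Re}\,(X_1+iX_2)^n$. A trajectory with $\mu=0$ that leaves at time $\sigma$ and azimuth $\phi=0$ has
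\be
\label{path}
X_1'+iX_2'=Ac'+Bs',\qquad A=s(c+U),\qquad B=s^2-cU,\qquad U=c\cos\chi-i\sin\chi .
\ee
Let a bar denote the $\chi$ average with weight $(1+\cos\chi)^{\nu-1}$. Then
\be
\label{moments}
m_1\equiv\overline{\cos\chi}=\frac{\nu-1}{\nu},\qquad
m_2\equiv\overline{\cos2\chi}=\frac{(\nu-1)(\nu-2)}{\nu(\nu+1)},\qquad
\overline{U^2}=\frac{(1+c^2)m_2-s^2}{2},
\ee
and
\be
\overline{A^2}=s^2\big[(1+2m_1)c^2+\overline{U^2}\big],\qquad
\overline{B^2}=s^4-2m_1s^2c^2+c^2\,\overline{U^2},
\ee
while $\overline{AB}$ is odd in $c$. Averaging over $\sigma$ with weight $s^{2\nu-3}$ replaces $c^2$ by $1/(2\nu-1)$ and $c^4$ by $3/(4\nu^2-1)$. The averages of $\overline{A^2}$ and $\overline{AB}$ vanish. For $G(\sigma,\sigma')=\overline{(Ac'+Bs')^2}$ we are left with
\be
\label{Gav}
\frac{\int_0^\pi d\sigma\,s^{2\nu-3}\,G(\sigma,\sigma')}{\int_0^\pi d\sigma\,s^{2\nu-3}}=\frac{\nu-1}{\nu+1}\,s'^2 .
\ee
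The case $\sigma'=0$ shows that $v_2=0$ without collisions. The term of order $\kappa$ in Eq.~\ref{plateau} is
\be
-\frac{\kappa\,\delta_2}{2\int_0^\pi d\sigma\,s^{2\nu-3}}\int_0^\pi d\sigma\int_0^\sigma d\sigma'\,\frac{s^{2\nu-3}}{s'^{1/4}}
\Big[\frac\nu3\,G(\sigma,0)+\frac{P_2(c')}4\,G(\sigma,\sigma')+\frac{s'c'}3\,\partial_{\sigma'}G(\sigma,\sigma')\Big].
\ee
The integrand is invariant under $(\sigma,\sigma')\to(\pi-\sigma,\pi-\sigma')$. The integral over the triangle is therefore half of that over the square, and Eq.~\ref{Gav} reduces the expression to
\be
\label{two}
-\frac{\kappa\delta_2}{4}\,\frac{\nu-1}{\nu+1}\int_0^\pi d\sigma\,s^{7/4}\Big[\frac{P_2(c)}4+\frac{2c^2}3\Big]
=-\frac{\kappa\delta_2}{4}\,\frac{\nu-1}{\nu+1}\Big(-\frac1{40}+\frac8{45}\Big)\frac{\sqrt\pi\,\Gamma(11/8)}{\Gamma(15/8)} .
\ee
Here we used that $c^2$ averages to $4/15$ with weight $s^{7/4}$. With Eqs.~\ref{ecc} and \ref{qstar}, the result is
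\be
\label{dilute}
\frac{v_2(\infty)}{\varepsilon_2}=\frac{11}{96}\sqrt{\frac\pi2}\,\frac{\Gamma(11/8)}{\Gamma(15/8)}\,\frac{2-q_*}{q_*}\,\hat\gamma+O(\hat\gamma^2)
\simeq0.134\,\frac{2-q_*}{q_*}\,\hat\gamma .
\ee
The plateau is positive, and equals $0.096\,\hat\gamma\,\varepsilon_2$ at this order for all $q\le7/6$. In Eq.~\ref{two}, the term $-1/40$ comes from the density perturbation and the term $8/45$ from the velocity perturbation. A calculation that ignored the anisotropic motion of the medium would give the wrong sign.

The opposite, opaque regime has a closed form for the energy-weighted coefficient $v_n^E$, defined by the second of Eqs.~\ref{spec}. This coefficient is independent of the initial spectrum~\cite{Kurkela,Ambrus}. For this estimate only, we assume the usual ideal-fluid description of the limit $\hat\gamma\to\infty$; we do not prove that the solution of Eq.~\ref{main} converges to it. In that description $F=\cE(1+\alpha Y+4\beta\,\bm v\cdot\nabla Y)$ with $\cE\propto s^{-4/3}$, and the conservation laws give~\cite{GubserYarom}
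\be
\label{ideal}
\beta=\frac{3\dot\alpha}{4\lambda},\qquad\frac d{d\sigma}\big(s^{-1/3}\dot\alpha\big)=-\frac\lambda3\,s^{-1/3}\alpha .
\ee
The brief pre-equilibrium stage raises the initial energy profile to the power $8/9$~\cite{Giacalone}, a factor that the exact Eq.~\ref{dipole} reproduces. The solution without initial transverse flow is
\be
\alpha=\frac89\;{}_2F_1\Big(a_+,a_-;\frac13;\sin^2\frac\sigma2\Big),\qquad a_\pm=\frac{-1\pm\sqrt{1+12\lambda}}6 .
\ee
We insert $\langle\zeta^2F\rangle=\frac43s^4\cE\,(1+\alpha Y+2\beta\,\partial_\theta Y)$ in Eq.~\ref{spec} and integrate the $\beta$ term by parts with Eq.~\ref{ideal}. For the mode of Eq.~\ref{mode}, this gives
\be
v_n^E=\delta_n\,\frac{n+6}{4(n+3)}\,\frac{\int_0^\pi d\sigma\,s^{n+8/3}\alpha}{\int_0^\pi d\sigma\,s^{8/3}} .
\ee
For $n=2$, termwise integration gives $v_2^E/\varepsilon_2=-\frac{88}{105}\,{}_3F_2(a_+,a_-,\frac{17}6;\frac13,\frac{17}3;1)$. Watson's theorem~\cite{DLMF} sums this series:
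\be
\label{opaque}
\frac{v_2^E}{\varepsilon_2}=-\frac{88}{105}\,
\frac{\sqrt\pi\,\Gamma(\frac13)\,\Gamma(\frac{10}3)\,\Gamma(\frac72)}
{\prod_\pm\Gamma\big(\frac{5\pm\sqrt{73}}{12}\big)\,\Gamma\big(\frac{41\pm\sqrt{73}}{12}\big)}\simeq0.82 .
\ee
The numbers in Eqs.~\ref{dilute} and \ref{opaque} refer to the profile of Eqs.~\ref{profile} and \ref{mode}. They need not coincide with those for a Gaussian fireball.

Finally, we return to Eq.~\ref{old}. Consider a species of mass $m$ and degeneracy $g_m$ that relaxes in the fireball according to Eq.~\ref{bte}, but is too dilute to affect it. Let $f_{in}$ be its initial yield per unit transverse area. The first of Eqs.~\ref{depth} holds on any world line, with $\bm v\cdot\nabla Y=dY/d\sigma$, and every free massive particle ends at $\sigma=\pi$. Weighting each source by its escape probability~\cite{Sinyukov}, we get
\be
\label{massive}
\frac{dN_m}{dy\,d^2p_T}=e^{-S}\int d^2r\,f_{in}\,[1-\Delta(\pi,0)]
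+\frac{g_m}{(2\pi)^3}\int_0^\pi d\sigma\,\Lambda D(\pi,\sigma)\int_{\Sigma_\sigma}p\cdot d\Sigma\;e^{-p\cdot u/T}\,[1+\omega_--\Delta(\pi,\sigma)],
\ee
where $\Sigma_\sigma$ is the surface of constant $\sigma$. The weights $\Lambda D(\pi,\sigma)$ integrate to $1-e^{-S}$. Eq.~\ref{massive} thus has the structure of Eq.~\ref{old}, with $t_f/\tau_R=S$. The single blast wave is replaced by a calculated superposition of blast waves, and both terms acquire an escape anisotropy. Because the massless shell eventually overtakes any massive particle, the limits of vanishing mass and infinite time do not commute. Eq.~\ref{plateau} takes the massless limit first.

Our solution is restricted to a conformal medium, to a momentum-independent relaxation time and to small deformations of the profile of Eq.~\ref{profile}. It contains neither hadronization nor radiative energy loss. We have not fitted data, and we make no claim about the quality of such a fit.

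\section{Summary}
We have solved the inhomogeneous BTE in the RTA for a deformed, expanding fireball with a Tsallis initial spectrum, to first order in the deformation. The main findings are the following.
\begin{enumerate}
\item Each mode of the deformation obeys the two integral equations of Eq.~\ref{main}, without truncation. Their iteration converges at every opacity, uniformly in the mode number.

\item Eq.~\ref{vn} gives $v_n(p_T)$ for all $n$ and $p_T$. The flow is generated by the collisions, with energy and momentum conserved, and no blast wave or freeze-out parameter is needed.

\item The final spectrum has a Tsallis tail with $q_*=\max(q,7/6)$, whatever the (non-zero) opacity.

\item At high $p_T$, $v_n$ saturates at the value in Eq.~\ref{plateau}. For a dilute system $v_2/\varepsilon_2\to0.134\,\hat\gamma\,(2-q_*)/q_*$, where the homogeneous model gives zero.

\item If the opaque limit is described by an ideal fluid, the energy-weighted response has the closed form of Eq.~\ref{opaque}, $v_2^E/\varepsilon_2\simeq0.82$.

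\item For a dilute massive species, the two-component form of Ref.~\cite{Tripathy} is recovered, with its weights and flow field calculated and with an added escape term.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Tripathy} S.~Tripathy, S.~K.~Tiwari, M.~Younus and R.~Sahoo, arXiv:1709.06354.
\bibitem{Akhil} A.~Akhil and S.~K.~Tiwari, arXiv:2309.06128.
\bibitem{CMS} CMS Collaboration, Phys. Lett. B {\bf 776}, 195 (2018).
\bibitem{Heiselberg} H.~Heiselberg and A.-M.~Levy, Phys. Rev. C {\bf 59}, 2716 (1999).
\bibitem{Borghini} N.~Borghini and C.~Gombeaud, Eur. Phys. J. C {\bf 71}, 1612 (2011).
\bibitem{Romatschke} P.~Romatschke, arXiv:1802.06804.
\bibitem{Ambrus} V.~E.~Ambru\c{s}, S.~Schlichting and C.~Werthmann, Phys. Rev. D {\bf 105}, 014031 (2022).
\bibitem{Soloveva} O.~Soloveva, arXiv:2609.05703.
\bibitem{Kurkela} A.~Kurkela, U.~A.~Wiedemann and B.~Wu, Eur. Phys. J. C {\bf 79}, 759 (2019); {\bf 79}, 965 (2019).
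\bibitem{Taghavi} S.~F.~Taghavi, arXiv:2610.31611.
\bibitem{Kamata} S.~Kamata, M.~Martinez, P.~Plaschke, S.~Ochsenfeld and S.~Schlichting, arXiv:2004.06751.
\bibitem{Denicol} G.~S.~Denicol, U.~Heinz, M.~Martinez, J.~Noronha and M.~Strickland, Phys. Rev. Lett. {\bf 113}, 202301 (2014); arXiv:1408.7048.
\bibitem{Gubser} S.~S.~Gubser, Phys. Rev. D {\bf 82}, 085027 (2010).
\bibitem{GubserYarom} S.~S.~Gubser and A.~Yarom, Nucl. Phys. B {\bf 846}, 469 (2011).
\bibitem{Hatta} Y.~Hatta, J.~Noronha, G.~Torrieri and B.-W.~Xiao, Phys. Rev. D {\bf 90}, 074026 (2014).
\bibitem{Ren} X.~Ren, J.-Y.~Hu, H.-j.~Xu and S.~Pu, arXiv:2604.11058.
\bibitem{Barata} J.~Barata, M.~V.~Kuzmin, I.~Moult, A.~V.~Sadofyev and J.~M.~Silva, arXiv:2604.21971.
\bibitem{Cleymans} J.~Cleymans and D.~Worku, J. Phys. G {\bf 39}, 025006 (2012).
\bibitem{AW} J.~L.~Anderson and H.~R.~Witting, Physica {\bf 74}, 466 (1974).
\bibitem{Hofman} D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05}, 012 (2008).
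\bibitem{He} L.~He, T.~Edmonds, Z.-W.~Lin, F.~Liu, D.~Molnar and F.~Wang, Phys. Lett. B {\bf 753}, 506 (2016).
\bibitem{McLerran} L.~D.~McLerran and T.~Toimela, Phys. Rev. D {\bf 31}, 545 (1985).
\bibitem{Wilk} G.~Wilk and Z.~W{\l}odarczyk, Phys. Rev. Lett. {\bf 84}, 2770 (2000).
\bibitem{Giacalone} G.~Giacalone, A.~Mazeliauskas and S.~Schlichting, Phys. Rev. Lett. {\bf 123}, 262301 (2019).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Eq.~16.4.6.
\bibitem{Sinyukov} Yu.~M.~Sinyukov, S.~V.~Akkelin and Y.~Hama, Phys. Rev. Lett. {\bf 89}, 052301 (2002).
\end{thebibliography}

\end{document}
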